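\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\theoremstyle{definition}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newcommand{\vocab}[1]{\textbf{#1}}
\newcommand{\bbr}{\mathbb R}
\newcommand{\bbz}{\mathbb Z}
\newcommand{\bbc}{\mathbb C}
\newcommand{\fD}{\mathfrak D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\mxx}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\begin{document}
\title[Symmetric hypergeometric operators of arbitrary size]
{The Symmetric Hypergeometric Matrix Differential Operators of Arbitrary Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

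\begin{abstract}
We parametrize the complex $N\times N$ hypergeometric matrix Bochner pairs, for every $N$, by four Hermitian matrices subject to finitely many explicit relations and a nondegeneracy condition.
For $N=2$ we solve the relations by hand.
The resulting list shows that Casper's classification of the real $2\times2$ pairs is incomplete, supplies all the missing families, and shows that every complex $2\times2$ pair is conjugate to a real one.
For every $N$, we prove that the weight can be expressed through Gauss hypergeometric functions, and we identify the irreducible pairs whose first-order coefficient has scalar leading term with certain Hermitian tridiagonal pairs.
\end{abstract}
\maketitle

\section{Introduction}
A hypergeometric matrix differential operator, in the sense of Tirao \cite{tirao}, is an operator
\begin{equation}\label{operator}
\fD=a(x)\partial^2+(A_{11}x+A_{10})\partial+A_0,\qquad a(x)=x(1-x),
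\end{equation}
with $A_{11},A_{10},A_0\in M_N(\bbc)$.
If $\fD$ is symmetric with respect to a weight matrix $W(x)$ on $(0,1)$, then the orthogonal matrix polynomials of $W(x)$ are eigenfunctions of $\fD$, just as the Jacobi polynomials are for $N=1$.
Our subject is the classification of all such pairs $(W,\fD)$.

Casper \cite{casper} treated the case where $N=2$ and all coefficients are real.
From the $\ad$-condition and several days of Gr\"obner basis computation he obtained three families, which he stated to be exhaustive.
He also pointed out the need for a method which avoids such computations when $N>2$, and suggested that the monodromy of the Pearson equation should play a role.

In this paper we give such a method, valid over $\bbc$ and for every $N$.
Following Dur\'an and Gr\"unbaum \cite{DG}, we write $W=T^*T$, where $T$ solves a first-order Fuchsian system and conjugates $\fD$ to a Sturm--Liouville operator with a Hermitian potential.
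Our main observation is that the boundary conditions force the monodromy of $T$ to be \emph{unitary}.
The exponents of $T$ at $0$, $1$ and $\infty$ are then Hermitian matrices, and they determine the potential up to one constant matrix.
None of the proofs uses a computer.

\subsection{The classification}
A \vocab{weight matrix} is a smooth integrable function $W$ on $(0,1)$ whose values are positive definite Hermitian $N\times N$ matrices.
Put $\langle f,g\rangle=\int_0^1g^*Wf\,dx$.
We call $(W,\fD)$ a \vocab{hypergeometric matrix Bochner pair}, or just a \vocab{pair}, if $\langle\fD f,g\rangle=\langle f,\fD g\rangle$ for all $f,g\in\bbc[x]^N$.
Taking adjoints and changing the variable affinely gives the right-acting operators on $(-1,1)$ used in \cite{casper}.
As there, we have three elementary operations:
\begin{itemize}
\item translation, $(W,\fD)\mapsto(W,\fD+cI)$ with $c\in\bbr$;
\item conjugation, $(W,\fD)\mapsto(U^*WU,U^{-1}\fD U)$ with $U\in GL_N(\bbc)$;
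\item reflection, induced by $x\mapsto1-x$.
\end{itemize}
A pair is \vocab{irreducible} if it is not conjugate to a direct sum of smaller pairs.
We will present every pair in the form
\begin{equation}\label{normal form}
W=T^*T,\qquad \fD=T^{-1}\circ(\partial\, a\,\partial-V)\circ T.
\end{equation}

Let $\Omega=\bbc\setminus((-\infty,0]\cup[1,\infty))$.
We use principal powers of $x$ and $1-x$ on $\Omega$, and we write $x=\sin^2\theta$ with $0<\re\theta<\pi/2$.
Statements about $x\to\infty$ refer to the analytic continuation from the upper half-plane.
Given Hermitian matrices $H_0,H_1,H_\infty$, let $\cP_n$ be the space of holomorphic $\psi:\Omega\to\bbc^N$ such that
\begin{itemize}
\item $x^{-H_0}\psi$ extends holomorphically across $(-\infty,0]$,
\item $(1-x)^{-H_1}\psi$ extends holomorphically across $[1,\infty)$,
\item $x^{-n}x^{-H_\infty}\psi$ extends holomorphically to a neighborhood of $\infty$.
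\end{itemize}
Given a fourth Hermitian matrix $C$, put $K_0=H_0^2$, $K_1=e^{\pi iH_\infty}H_1^2e^{-\pi iH_\infty}$ and
\begin{equation}\label{potential}
V=\frac{d}{d\theta}\Big[e^{-2i\theta H_\infty}(K_1\tan\theta-K_0\cot\theta)e^{2i\theta H_\infty}\Big]+e^{-2i\theta H_\infty}Ce^{2i\theta H_\infty}.
\end{equation}
As functions of $\theta$, the differences $V-H_0^2/x$ and $V-H_1^2/(1-x)$ are holomorphic at $0$ and at $\pi/2$ respectively.
Let $V_{0,m}$ and $V_{1,m}$ be their $m$th Taylor coefficients there.

\begin{thm}[Classifying Space]\label{space}
For every $N$, the conjugacy classes of complex $N\times N$ hypergeometric matrix Bochner pairs are in bijection with the unitary conjugacy classes of Hermitian quadruples $(H_0,H_1,H_\infty,C)$ such that
\begin{enumerate}[(a)]
\item all eigenvalues of $H_0$ and $H_1$ exceed $-1/2$;
\item $e^{2\pi iH_\infty}=e^{2\pi iH_0}e^{2\pi iH_1}$ and $\tr H_\infty=\tr H_0+\tr H_1$;
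\item $\prod_{s=0}^m(\ad(2H_j)-m+2s)\,V_{j,m}=0$ for $j=0,1$ and $0\le m<5N^2$;
\item $\cP_{-1}=0$.
\end{enumerate}
For such a quadruple $\dim\cP_0=N$.
The corresponding pair is \eqref{normal form}, where the columns of $T$ form a basis of $\cP_0$ and $V$ is given by \eqref{potential}.
It is irreducible if and only if the four matrices have no common invariant subspace other than $0$ and $\bbc^N$.
\end{thm}

For $N=2$ we can list all the solutions. Put
$$\sigma_1=\mxx0110,\qquad \sigma_3=\mxx100{-1},\qquad S(\phi)=\sigma_3\cos\phi+\sigma_1\sin\phi.$$
In families (I)--(III) below, $\alpha,\beta>-1/2$ and
\begin{equation}\label{pq}
\begin{gathered}
p=\delta_0(\alpha+\delta_0/2),\qquad q=\delta_1(\beta+\delta_1/2),\\
T=x^\alpha(1-x)^\beta\,\wt T,\qquad V=\Big(\frac{\alpha^2+p}{x}+\frac{\beta^2+q}{1-x}\Big)I-X.
\end{gathered}
\end{equation}

\begin{thm}[Classification Theorem]\label{classification}
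Up to translation, conjugation and reflection, the irreducible complex $2\times2$ hypergeometric matrix Bochner pairs are exactly the pairs \eqref{normal form} in the following families, which may overlap.
\begin{enumerate}[(I)]
\item $\delta_0=\delta_1=1$, $0<\phi<\pi$, and
$$\wt T=\mxx{1-x}{x\cos\frac\phi2}{0}{x\sin\frac\phi2},\qquad X=p\,\frac{1-x}{x}\,\sigma_3+q\,\frac{x}{1-x}\,S(\phi).$$

\item $\delta_0=1/2$, $\delta_1=\kappa>0$, $0<\phi<\pi$, and
\begin{align*}
\wt T&=\diag(\cos\tfrac\phi2,\sin\tfrac\phi2)\,(I+\sqrt x\,\sigma_1)^\kappa\,\diag(1,\sqrt x),\\
X&=\Big(p\,\frac{1-x}{x}+\frac{q\cos\phi}{2}\,\frac{1+x}{1-x}\Big)\sigma_3+q\sin\phi\,\frac{\sqrt x}{1-x}\,\sigma_1.
\end{align*}
Here either $\kappa=1$; or $\kappa=2$ and $8p+q\cos\phi=0$; or $\alpha=-1/4$ and $\phi=\pi/2$.

\item $\delta_0=k+1/2$ with $k\in\{0,1,2\}$, $\delta_1=1/2$, $\tau>0$, $r\in\bbr$, and
$$\wt T=\mxx{g_{\tau+1}(\theta)}{g_{\tau-1}(\theta)}{g_{\tau+1}(-\theta)}{g_{\tau-1}(-\theta)},\qquad
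g_\nu=\sin^{2k+1}\theta\,\Big(\frac1{\sin\theta}\frac d{d\theta}\Big)^k\frac{e^{i\nu\theta}}{\sin\theta},$$
\begin{equation}\label{xi}
X=\mxx0\xi{\bar\xi}0,\qquad \xi=\frac d{d\theta}\big[e^{2i\tau\theta}(\hat q\tan\theta-p\cot\theta)\big]+re^{2i\tau\theta},
\end{equation}
where $\hat q=(-1)^{k+1}q$.
If $k\ge1$ we require $\tau\ne1$ and $r=-2\hat q-\frac23(2\tau^2+1)p$.
If $k=2$ we also require $15q=(1-4\tau^2)p$.

\item $0\le j\le k$ are integers, $\rho>0$, the numbers $\alpha_i,\beta_i>-1/2$ satisfy $\alpha_1+\beta_1+j=\alpha_2+\beta_2+k$, and
\begin{gather*}
T=\diag\big(x^{\alpha_1}(1-x)^{\beta_1},\ \rho\,x^{\alpha_2}(1-x)^{\beta_2}\big)P(x),\\
V=\diag\Big(\frac{\alpha_1^2}x+\frac{\beta_1^2}{1-x},\ \frac{\alpha_2^2}x+\frac{\beta_2^2}{1-x}\Big).
\end{gather*}
The columns of $P$ form a basis of the polynomial vectors $(f_1,f_2)$ with $\deg f_1\le j$, $\deg f_2\le k$ and
$$x^{-j}(1-1/x)^{\beta_1}f_1-x^{-k}(1-1/x)^{\beta_2}f_2=O(x^{-j-k})\quad(x\to\infty).$$
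One of the following is required:
\begin{itemize}
\item $j+k=1$;
\item $j+k=2$, $\alpha_1^2-\alpha_2^2=\beta_1^2-\beta_2^2$, and $\beta_1\ne\beta_2$ if $j=1$;
\item $j+k\ge3$, $\alpha_2=-\alpha_1\ne0$ and $\beta_2=-\beta_1\ne0$.
\end{itemize}

\item $0<\mu,\nu<1/2$, $\tau>0$, $\cos2\pi(\mu+\nu)<\cos2\pi\tau<\cos2\pi(\mu-\nu)$, and
$$T=\mxx{\varphi_{\mu,\tau}}{\varphi_{\mu,-\tau}}{\rho\,\varphi_{-\mu,\tau}}{\rho\,\frac{b+\mu}{b-\mu}\,\varphi_{-\mu,-\tau}},\qquad V=\Big(\frac{\mu^2}x+\frac{\nu^2}{1-x}\Big)I.$$
Here $b=(\tau^2+\mu^2-\nu^2)/(2\tau)$, $\rho^2=-\gamma(\mu)/\gamma(-\mu)$, and
\begin{align*}
\varphi_{\mu,\tau}&=x^\mu(1-x)^\nu\,{}_2F_1(\mu+\nu-\tau,\mu+\nu+\tau+1;1+2\mu;x),\\
\gamma(\mu)&=\Gamma(1+2\mu)^2\Big/\prod_\pm\Gamma(\mu\pm\nu-\tau)\Gamma(\mu\pm\nu+\tau+1).
\end{align*}
\end{enumerate}
In particular, every complex $2\times2$ pair is conjugate to a real one.
\end{thm}

We do not give such a list for general $N$, but we prove two further results in all sizes.
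The first extends family (I), which is the case of scalar $A_{11}$.
A \vocab{tridiagonal pair} \cite{ITT} consists of two diagonalizable matrices with no common nontrivial invariant subspace, each of which acts block tridiagonally on the eigenspaces of the other, taken in a suitable order.

\begin{thm}\label{tridiagonal}
Up to translation and conjugation, the irreducible $N\times N$ pairs with $A_{11}$ scalar are in bijection with the following data, taken up to unitary conjugation: numbers $\alpha,\beta>-1/2$ and a Hermitian tridiagonal pair $(K_0,K_1)$ whose ordered eigenvalues are $(\alpha+s)^2$ and $(\beta+s)^2$, $0\le s\le d$, for some $d$.
The pair is given by
$$T=x^{\alpha+J}(1-x)^{\beta+d-J},\qquad V=\frac{1-x}xK_0+\frac x{1-x}K_1,$$
where $J$ acts by $s$ on the space $U_s$ of the split decomposition \eqref{split}.
\end{thm}

The second says that the transcendental functions in family (V) are the only kind that can occur.
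By a \vocab{Gauss function} of $u$ we mean $u^{c}(1-u)^{c'}$ times a solution of a scalar hypergeometric equation.

\begin{thm}\label{gauss}
Let $T$ and $V$ be as in Theorem \ref{space}.
Every entry of $a^{1/4}T$ is a finite sum of terms $R(u)f(u)g(u)$, where $R$ is rational, $f$ and $g$ are Gauss functions, and $u=\sin^2((\theta-\theta_0)/n)$.
Here $\theta_0\in\frac\pi2\bbz$ and the integer $1\le n\le N$ may depend on the term.
If the values of $V$ have no common nontrivial invariant subspace, then $W$ is a scalar Jacobi weight times a matrix polynomial.
\end{thm}

The three families of \cite{casper} correspond to (I), to (II) with $\kappa=1$, and to (III) with $k=0$.
Family (I) is due to Calder\'on, Gonz\'alez, Pacharoni, Simondi and Zurri\'an \cite{CGPSZ}, and members of (I) and (II) go back to \cite{grunbaum,GPT}.
The last case of (II) comes from folding a scalar Jacobi weight in the variable $\sqrt x$, as in \cite{DVA}.
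The weights in (IV) with $j+k=1$ have the form studied by Bono Parisi and Pacharoni \cite{BP}.
Family (V) should be credited to Gr\"unbaum and Haine \cite{GH}, who computed the spectral matrix of the doubly infinite associated Jacobi matrix; see also \cite{IJ}.
We have not found the families (II) with $\kappa=2$, (III) with $k=1,2$, or (IV) with $j+k\ge2$ in the literature.

Thus Theorem \ref{classification} corrects the classification of \cite{casper} as well as extending it.
For a small example, take (III) with $k=1$, $\alpha=\beta=0$ and $\tau^2=2$.
After conjugation and translation it becomes
\begin{gather*}
W=\mxx{1+2x(1-x)}xx{x^2},\\
\fD=x(1-x)\partial^2+\mxx{1-4x}{-x}{4-2x}{4-4x}\partial+\mxx41{-8}{-4}.
\end{gather*}
The eigenvalues of $A_{11}$ are $-4\pm\sqrt2$, which excludes the first two families of \cite{casper}.
In the notation of that paper, the equations of the third family force $\tr((A_{11}-\lambda I)B(0))=0$, whereas here this trace has absolute value $6/7$.
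Family (V), for which $A_{11}$ and $A_0$ are diagonal, is also absent from the arXiv version of \cite{CGPSZ}.
A linear system used there to show that $A_{11}$ is scalar degenerates when $\tr A_{11}=-4$, as happens in (V).

\section{Background}
\subsection{The matrix Bochner problem}
Bochner's theorem \cite{bochner} singles out the Hermite, Laguerre and Jacobi weights as the scalar weights whose orthogonal polynomials are eigenfunctions of a second-order differential operator.
Dur\'an \cite{duran} asked for the matrix analogue.
The main general result is that of Casper and Yakimov \cite{CY}.
Under a positivity hypothesis on the leading coefficient, it says that $W$ is a bispectral Darboux transformation of a direct sum of classical weights exactly when its algebra of eigenoperators is full.
Weights which are not such transformations exist in every size $N\ge2$, including hypergeometric ones \cite{BP}.
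We make no assumption on this algebra.

\subsection{Fuchsian systems}
We work with invertible solutions $T$ on $\Omega$ of
\begin{equation}\label{system}
T'=TG,\qquad G=\frac Ax-\frac B{1-x}.
\end{equation}
Counterclockwise continuation around $0$ or $1$ replaces $T$ by $M_0T$ or $M_1T$.
Continuation along a large counterclockwise circle, starting in the upper half-plane, replaces $T$ by $M_\infty T$, where $M_\infty=M_0M_1$.

We use the following classical facts; see \cite{AB}.
Both $T$ and $T^{-1}$ have at most power growth in sectors at the singular points.
The eigenvalues of $M_0$ are those of $e^{2\pi iA}$.
If $vA=\mu v$, there is a row solution of the form $x^\mu(v+o(1))$ at $0$.
Finally, by the Birkhoff--Grothendieck theorem, every holomorphic vector bundle on $\mathbb P^1$ is a direct sum of line bundles.

The next lemma is a Hermitian version of Levelt's normal form \cite{levelt}.

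\begin{lem}\label{local}
If $M_0$ is unitary, there is a unique Hermitian matrix $H_0$ such that $x^{-H_0}T$ is holomorphic and invertible at $0$.
The analogous statements hold at $1$ and $\infty$.
\end{lem}
\begin{proof}
Since $M_0$ is diagonalizable with eigenvalues of modulus one, we have a convergent expansion $T=\sum_\mu T_\mu x^\mu$.
The exponents are real and lie in finitely many sets $\mu_0+\bbz_{\ge0}$, and $M_0T_\mu=e^{2\pi i\mu}T_\mu$.
Let $E_\mu$ be the sum of the column spaces of the $T_\nu$ with $\nu\le\mu$, and define $E_{<\mu}$ similarly.
These spaces are $M_0$-stable and exhaust $\bbc^N$.
Let $H_0$ act by $\mu$ on the orthogonal complement of $E_{<\mu}$ in $E_\mu$.
By unitarity, $M_0$ preserves this complement and acts on it by $e^{2\pi i\mu}$.

Let $v\ne0$ satisfy $H_0v=\mu v$.
Then $v^*T_\mu\ne0$, and $v^*T_\nu=0$ unless $\nu\in\mu+\bbz_{\ge0}$.
Hence $P=x^{-H_0}T$ is holomorphic at $0$, and $v^*P(0)\ne0$ for every eigenvector $v$ of $H_0$.
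Equation \eqref{system} gives $H_0P(0)=P(0)A$, so the left kernel of $P(0)$ is $H_0$-stable and must be zero.

Conversely, in any such factorization $E_\mu$ is the sum of the eigenspaces of $H_0$ with eigenvalue at most $\mu$, and these spaces determine a Hermitian $H_0$.
At $1$ and $\infty$ use the coordinates $1-x$ and $1/x$.
\end{proof}

A \vocab{frame} for a Hermitian triple $(H_0,H_1,H_\infty)$ is a holomorphic matrix $T$ on $\Omega$ such that
$$P_0=x^{-H_0}T,\qquad P_1=(1-x)^{-H_1}T,\qquad P_\infty=x^{-H_\infty}T$$
extend to invertible holomorphic matrices on $\bbc\setminus[1,\infty)$, on $\bbc\setminus(-\infty,0]$ and near $\infty$, respectively.
By Lemma \ref{local}, a solution of \eqref{system} with unitary monodromy is a frame for exactly one triple.
Conversely, if $T$ is a frame then $T^{-1}T'$ has at most simple poles at $0$ and $1$ and vanishes at $\infty$.
So $T$ solves a system \eqref{system} with $M_j=e^{2\pi iH_j}$, and $A$, $B$, $A+B$ are conjugate to $H_0$, $H_1$, $H_\infty$.

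\begin{lem}\label{frames}
A Hermitian triple has a frame if and only if it satisfies (b) and (d) of Theorem \ref{space}.
In that case the frames are the matrices whose columns form a basis of $\cP_0$.
If (b) holds, any square matrix $T$ with columns in $\cP_0$ and $\det T\not\equiv0$ is a frame.
\end{lem}
\begin{proof}
If $T$ is a frame, Liouville's theorem shows that $\cP_n$ consists of the $Tf$ with $f$ a polynomial vector of degree at most $n$.
This gives (d) and the description of all frames, and (b) follows from the preceding paragraph.

Now assume (b).
Regard $x^{H_0}$, $(1-x)^{H_1}$ and $x^{H_\infty}$ as local bases over the three open sets above.
The first relation in (b) is the cocycle condition for their transition matrices, continued from the upper half-plane.
We obtain a vector bundle $\mathcal B$ on $\mathbb P^1$ of degree $\tr(H_\infty-H_0-H_1)=0$, with $H^0(\mathcal B(n))=\cP_n$.
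If $\cP_{-1}=0$, no line bundle summand has positive degree.
Then $\mathcal B$ is trivial, and a trivialization is a frame.
For the last statement, $\det T$ is a nonzero section of the degree zero bundle $\det\mathcal B$, so it vanishes nowhere.
\end{proof}

\section{Unitary monodromy}
\subsection{Fundamental calculations}
Given $\fD$, define $G$ by $a'I+2aG=A_{11}x+A_{10}$.
Then $G$ has the form \eqref{system}, with $A_{10}=I+2A$ and $A_{11}=-2(I+A+B)$.
Expanding the product gives
\begin{equation}\label{Phi}
\begin{gathered}
\fD=(\partial+G)\,a\,(\partial+G)-\Phi,\\
\Phi=\frac{A^2}x+\frac{B^2}{1-x}-(A+B)^2-(A+B)-A_0.
\end{gathered}
\end{equation}
If $T$ solves \eqref{system}, then $T\circ(\partial+G)\circ T^{-1}=\partial$.
So the second equation in \eqref{normal form} holds with $V=T\Phi T^{-1}$.
If $W=T^*T$ and $V$ is Hermitian on $(0,1)$, then for $\psi=Tf$ and $\chi=Tg$ we have Green's identity
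\begin{equation}\label{green}
g^*W\fD f-(\fD g)^*Wf=\big[a(\chi^*\psi'-\chi'^*\psi)\big]'.
\end{equation}

\subsection{Symmetry conditions}
Condition (i) below is that of \cite{DG}.
The point of the proposition is that (ii) and (iii) replace the boundary conditions.

\begin{prop}\label{unitary}
$(W,\fD)$ is a pair if and only if $W=T^*T$ for a solution $T$ of \eqref{system} such that
\begin{enumerate}[(i)]
\item $V=T\Phi T^{-1}$ is Hermitian on $(0,1)$;
\item $M_0$ and $M_1$ are unitary;
\item the eigenvalues of $A$ and $B$ are real and exceed $-1/2$.
\end{enumerate}
\end{prop}
\begin{proof}
Assume (i)--(iii).
By Lemma \ref{local}, $W=P_0^*x^{2H_0}P_0$, which is integrable at $0$.
If $f$ and $g$ are polynomial, then $\psi=x^{H_0}u$ and $\chi=x^{H_0}v$ with $u,v$ holomorphic at $0$.
The bracket in \eqref{green} equals $a(v^*x^{2H_0}u'-v'^*x^{2H_0}u)$, which tends to zero at $0$.
The same holds at $1$, so $(W,\fD)$ is a pair.

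Conversely, let $(W,\fD)$ be a pair.
Since $W$ is integrable and polynomials are dense in $C^2[0,1]$, symmetry holds for all $f,g\in C^2[0,1]^N$.
Choose a solution $T$ with $T^*T=W$ at $x=1/2$, and put $S=(T^*)^{-1}WT^{-1}$.
Testing on compactly supported functions gives
$$S\circ(\partial a\partial-V)=(\partial a\partial-V^*)\circ S.$$
The first-order terms give $S'=0$.
Hence $S=I$ and $V=V^*$.

By reflection it suffices to prove (ii) and (iii) at $0$.
Every row solution of \eqref{system} is a combination of the rows of $T$, so it is square integrable.
Thus all eigenvalues of $A$ have real part greater than $-1/2$, and $kI+A_{10}$ is invertible for $k\ge0$.
The recursion
$$F_0=I,\qquad(k+1)(kI+A_{10})F_{k+1}=(k(k-1)I-kA_{11}-A_0)F_k$$
therefore defines a series $F=\sum F_kx^k$, convergent for $|x|<1$, with $\fD F=0$.
Put $Y=TF$.
By \eqref{green}, the matrix $Z=a(Y^*Y'-Y'^*Y)$ is constant.
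Let $f$ and $g$ be columns of $F$ multiplied by a smooth cutoff which equals $1$ near $0$ and vanishes near $1$.
Integrating \eqref{green} over $(0,1)$ and using symmetry shows that $Z=0$.

Consequently
$$R=xY'Y^{-1}=T\,(xG+xF'F^{-1})\,T^{-1}$$
is Hermitian for small $x>0$.
The middle factor is holomorphic at $0$ with value $A$.
So the eigenvalues of $A$ are limits of real numbers.
This proves (iii), and shows that the eigenvalues of $M=M_0$ have modulus one.

Regard $R$ and $Y$ as functions of $s=\log x$ on a left half-plane.
Then
$$R(\bar s)=R(s)^*,\qquad R(s+2\pi i)=MR(s)M^{-1},\qquad dY/ds=RY.$$
For real $s$, the first two identities give
$$M^{-1}R(s)M=R(s-2\pi i)=R(s+2\pi i)^*=(M^*)^{-1}R(s)M^*.$$
Hence $M^*M^{-1}$ commutes with $R(s)$ for real $s$, and so for all $s$.
By the differential equation it commutes with every propagator $Y(s')Y(s)^{-1}$.
One of these is $Y(s+2\pi i)Y(s)^{-1}=M$.
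Thus $M$ commutes with $M^*$.
A normal matrix whose eigenvalues have modulus one is unitary.
\end{proof}

\section{The classifying space}
\subsection{Admissible potentials}
Let $T$ be a frame, and let $V$ be holomorphic on $\Omega$ and Hermitian on $(0,1)$.
By \eqref{Phi}, the operator in \eqref{normal form} is hypergeometric exactly when
$$T^{-1}VT-\frac{A^2}{x}-\frac{B^2}{1-x}$$
is constant.
Now $A=P_0(0)^{-1}H_0P_0(0)$ and $B=P_1(1)^{-1}H_1P_1(1)$.
By Liouville's theorem, constancy is therefore equivalent to the following three conditions.
\begin{itemize}
\item[$(V_0)$] $x^{-H_0}Vx^{H_0}-H_0^2/x$ extends holomorphically across $(-\infty,0]$.
\item[$(V_1)$] $(1-x)^{-H_1}V(1-x)^{H_1}-H_1^2/(1-x)$ extends holomorphically across $[1,\infty)$.
\item[$(V_\infty)$] $x^{-H_\infty}Vx^{H_\infty}$ is holomorphic at $\infty$.
\end{itemize}
We call such a $V$ \vocab{admissible}.

Write $U=V-H_0^2/x$ in an orthonormal eigenbasis of $H_0$, with eigenvalues $h_j$.
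Condition $(V_0)$ says that each $x^{h_k-h_j}U_{jk}$ extends.
Since $U$ is Hermitian on $(0,1)$, so does each $x^{h_j-h_k}U_{jk}$.
Thus $(V_0)$ is equivalent to
\begin{equation}\label{band}
\begin{gathered}
U_{jk}=0\ \text{ unless }2(h_j-h_k)\in\bbz,\ \text{ and}\\
x^{-|h_j-h_k|}U_{jk}\ \text{ extends holomorphically across }(-\infty,0].
\end{gathered}
\end{equation}
In terms of $\theta$, this says that $U$ is holomorphic for $|\re\theta|<\pi/2$, and that the Taylor series of $U_{jk}$ involves only the powers $\theta^m$ with $m\in2|h_j-h_k|+2\bbz_{\ge0}$.
The same discussion applies at $1$.
These conditions resemble the trivial monodromy conditions of Goncharenko and Veselov \cite{GV}.

\begin{prop}\label{admissible}
$V$ is admissible if and only if it has the form \eqref{potential}, with $C$ Hermitian, and satisfies (c) of Theorem \ref{space}.
\end{prop}
\begin{proof}
Put $\wt V=e^{2i\theta H_\infty}Ve^{-2i\theta H_\infty}$ and $z=e^{2i\theta}$, so that $x=-(1-z)^2/(4z)$.
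The upper half-plane corresponds to $\im\theta>0$, and $z$ is a local coordinate at $x=\infty$.
Moreover $x^{H_\infty}$ equals $e^{-2i\theta H_\infty}$ times a matrix which is holomorphic and invertible at $z=0$.
So $(V_\infty)$ says that $\wt V$ is a holomorphic function of $z$ at $z=0$.

Suppose $V$ is admissible.
By $(V_0)$ and $(V_1)$, it is meromorphic on the strip $-\pi/2<\re\theta<\pi$.
Its only polar parts there are $H_0^2/\theta^2$ and $H_1^2/(\theta-\pi/2)^2$.
By $(V_\infty)$ and the identity theorem, $\wt V$ extends to a $\pi$-periodic meromorphic function on $\bbc$, bounded as $\im\theta\to+\infty$.
Since $\wt V(\bar\theta)=\wt V(\theta)^*$, it is also bounded as $\im\theta\to-\infty$.

The derivative term in \eqref{potential} has the same polar parts as $V$ at $0$ and $\pi/2$.
After conjugation by $e^{2i\theta H_\infty}$ it too is $\pi$-periodic, bounded as $\im\theta\to\pm\infty$, and Hermitian for real $\theta$.
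Subtracting it from $\wt V$ leaves a bounded entire function, which is a Hermitian constant $C$.
This proves \eqref{potential}.
The equation in (c) says that $V_{j,m}$ lies in the sum of the eigenspaces of $\ad(2H_j)$ with eigenvalues $-m,-m+2,\dots,m$, so it follows from \eqref{band}.

Conversely, \eqref{potential} implies $(V_\infty)$, and the equations in (c) for \emph{all} $m$ imply $(V_0)$ and $(V_1)$.
It remains to see that $m<5N^2$ suffices.
Each entry of $U\sin^2\theta\cos^2\theta$ lies in the span of the functions $e^{2i(\lambda-\lambda'+s)\theta}$, where $\lambda,\lambda'$ are eigenvalues of $H_\infty$ and $s\in\{0,\pm1,\pm2\}$.
This span has dimension at most $5N^2$ and is stable under $\theta\mapsto-\theta$.
By the Vandermonde determinant, its nonzero elements vanish to order less than $5N^2$.
So if an entry of $U$, or its even or odd part, vanishes to order $5N^2$, then it vanishes identically.
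This yields all the remaining equations at $0$, and the argument at $\pi/2$ is the same.
\end{proof}

\subsection{Proof of Theorem \ref{space}}
By Proposition \ref{unitary} and Lemma \ref{local}, the pairs are exactly those of the form \eqref{normal form} in which $T$ is a frame for a triple satisfying (a) and $V$ is admissible.
Lemma \ref{frames} and Proposition \ref{admissible} turn this into (a)--(d).

A pair determines $G$, and so determines $T$ up to a constant unitary factor on the left.
Such a factor conjugates the quadruple.
A quadruple determines $T$ up to a constant invertible factor on the right, and such a factor conjugates the pair.
This gives the bijection.

A direct sum of pairs has a block diagonal quadruple.
Conversely, a common invariant subspace of the Hermitian quadruple has an invariant orthogonal complement, so it splits both $V$ and the bundle $\mathcal B$.
Direct summands of a trivial bundle on $\mathbb P^1$ are trivial.
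Hence there is a block diagonal frame, and the pair is reducible. \qed

\section{The two-dimensional case}
In this section we prove Theorem \ref{classification}, by finding all irreducible $(H_0,H_1,H_\infty,V)$ which satisfy (a), (b) and (d) and have $V$ admissible.

\subsection{The local conditions}
Write
$$H_0=\alpha I+\tfrac{\delta_0}2(I-S_0),\qquad H_1=\beta I+\tfrac{\delta_1}2(I-S_1),$$
where $\delta_j\ge0$ and the $S_j$ are trace-free Hermitian involutions.
Condition (a) says $\alpha,\beta>-1/2$.
With $p,q$ as in \eqref{pq}, the trace-free parts of $H_0^2$ and $H_1^2$ are $-pS_0$ and $-qS_1$.
Note that
\begin{equation}\label{positive}
\delta_0\ge1\implies p>0,\qquad \delta_1\ge1\implies q>0.
\end{equation}
Since $\tr V=\tr\Phi$, after a translation $V$ has the form \eqref{pq} with $X$ trace-free.

Write $X=fS_0+X^\perp$, where $X^\perp$ anticommutes with $S_0$.
By \eqref{band}, condition $(V_0)$ becomes
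\begin{equation}\label{at zero}
\begin{gathered}
f-p/x\ \text{ and }\ x^{-\delta_0}X^\perp\ \text{ extend holomorphically across }(-\infty,0],\\
\text{and }X^\perp=0\text{ unless }2\delta_0\in\bbz.
\end{gathered}
\end{equation}
Condition $(V_1)$ is the analogue with $S_1,q,\delta_1$.
Take an orthonormal eigenbasis of $H_\infty$ with eigenvalues $h\ge h-\delta_\infty$.
Given $(V_0)$, $(V_1)$ and (b), the matrix in $(V_\infty)$ is single-valued near $\infty$, so $(V_\infty)$ says that in this basis
\begin{equation}\label{at infinity}
X_{11}=O(1),\qquad X_{12}=O(x^{\delta_\infty}),\qquad X_{21}=O(x^{-\delta_\infty}).
\end{equation}
In particular $\det X$ is bounded at $\infty$.
Wherever $X$ is Hermitian we have $\|X\|^2=-\det X$.

Call an endpoint a \vocab{branch point} if $X$ is not meromorphic in $x$ there.
By \eqref{at zero}, $0$ is a branch point exactly when $\delta_0\in\frac12+\bbz$ and $X^\perp\not\equiv0$.
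We separate cases according to the number of branch points.

\subsection{No branch point}
Here $X$ is rational.
It is Hermitian on the whole real line, hence bounded at $\infty$.
Thus
$$X=p\,\frac{1-x}x\,S_0+q\,\frac x{1-x}\,S_1+Z$$
for a constant trace-free Hermitian matrix $Z$.
By \eqref{at zero} and its analogue at $1$, $Z$ commutes with $H_0$ and $H_1$.

If $[H_0,H_1]\ne0$, it follows that $Z=0$.
If in addition $q\ne0$, then $X^\perp$ has a simple zero at $0$.
This forces $\delta_0=1$, and so $p>0$.
Symmetrically, $p\ne0$ forces $\delta_1=1$ and $q>0$.
There are therefore three possibilities.

\subsubsection*{Case 1: $[H_0,H_1]\neq0$ and $\delta_0=\delta_1=1$}
We may take $S_0=\sigma_3$ and $S_1=S(\phi)$ with $0<\phi<\pi$.
By (b), the eigenvalues of $H_\infty-(\alpha+\beta)I$ are integers with sum $2$, so $\delta_\infty$ is even.
At $\infty$ we have
$$X=-(pS_0+qS_1)+(pS_0-qS_1)x^{-1}+O(x^{-2}).$$
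If $\delta_\infty\ge2$, then \eqref{at infinity} makes $S_0$ and $S_1$ simultaneously diagonal, which is false.
So $H_\infty=(\alpha+\beta+1)I$.
The matrix $T$ in (I) has columns in $\cP_0$ and nonzero determinant, and $X$ satisfies all the local conditions.
This is family (I).

\subsubsection*{Case 2: $[H_0,H_1]\neq0$ and $p=q=0$}
Now $X=0$, $H_0=-\mu S_0$ and $H_1=-\nu S_1$ with $0<\mu,\nu<1/2$.
The matrix $H_\infty$ has eigenvalues $\pm\tau$ with $\tau\ge0$.
Put $\cos\phi=\frac12\tr S_0S_1\in(-1,1)$.
Taking traces in $M_\infty=M_0M_1$ gives
$$\cos2\pi\tau=\cos2\pi\mu\cos2\pi\nu-\sin2\pi\mu\sin2\pi\nu\cos\phi.$$
This can be solved for $\phi\in(0,\pi)$ exactly when the inequalities in (V) hold.
In that case $M_0M_1$ has distinct eigenvalues $e^{\pm2\pi i\tau}$, so $\mu,\nu,\tau$ determine a triple satisfying (b), uniquely up to unitary conjugation.

Condition (d) is automatic.
Indeed, if $0\ne\psi\in\cP_{-1}$, then $a\psi'\in\cP_0$.
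So $\det(\psi,a\psi')$ is entire and $O(1/x)$, hence zero.
Thus $\psi$ takes values in a fixed line, which must be invariant under $M_0$ and $M_1$.
This contradicts $[S_0,S_1]\ne0$.

It remains to compute the frame.
Conjugate the pair so that $A+B=\tau\sigma_3$.
From $\tr A^2=2\mu^2$ and $\tr B^2=2\nu^2$, the diagonal entries of $A$ are $\pm b$.
The strict inequalities in (V) give $b\ne\pm\mu$.
After a diagonal conjugation we therefore have
$$A=\mxx b{\mu+b}{\mu-b}{-b}.$$
Its left eigenvectors for $\mu$ and $-\mu$ are $(1,1)$ and $(1,\frac{b+\mu}{b-\mu})$.
By \eqref{Phi}, $A_0=-\tau^2I-\tau\sigma_3$.
So the entries $t$ of the first and second columns of $T$ satisfy
$$(at')'-\Big(\frac{\mu^2}x+\frac{\nu^2}{1-x}\Big)t=-(\tau^2\pm\tau)\,t,$$
whose Frobenius solutions at $0$ are $\varphi_{\mu,\pm\tau}$ and $\varphi_{-\mu,\pm\tau}$.
In an orthonormal basis with $H_0=\mu\sigma_3$, and after rescaling, $T$ thus has the form in (V) for some $\rho>0$.

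Near $1$, the leading coefficients of $(1-x)^{\nu}$ and $(1-x)^{-\nu}$ in the first column of $T$ lie in different eigenspaces of $H_1$, so they are orthogonal.
By Gauss's connection formula, the two corresponding coefficients of $\varphi_{\mu,\tau}$ are real and have product $\Gamma(2\nu)\Gamma(-2\nu)\gamma(\mu)$.
Hence $\gamma(\mu)+\rho^2\gamma(-\mu)=0$.
Here $\gamma(\pm\mu)\ne0$, because $\tau\pm\mu\pm\nu\notin\bbz$.
This is family (V).

\subsubsection*{Case 3: $[H_0,H_1]=0$}
We may take $H_0=\diag(\alpha_1,\alpha_2)$, $H_1=\diag(\beta_1,\beta_2)$ and $V$ diagonal.
By irreducibility $H_\infty$ is not diagonal.
It commutes with the diagonal matrix $M_\infty$, so $M_\infty$ is scalar.
Thus $j=h-\alpha_1-\beta_1$ and $k=h-\alpha_2-\beta_2$ are integers, and the trace relation gives $j+k=\delta_\infty>0$.
We may assume $j\le k$.

The eigenvectors of $H_\infty$ have both coordinates nonzero.
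After a diagonal unitary conjugation, the choice of these eigenvectors is equivalent to the choice of a number $\rho>0$ in the following description.
The space $\cP_n$ consists of the vectors
$$\big(x^{\alpha_1}(1-x)^{\beta_1}f_1,\ \rho\,x^{\alpha_2}(1-x)^{\beta_2}f_2\big)$$
in which $f_1,f_2$ are polynomials of degrees at most $j+n$ and $k+n$, and
$$x^{-j-n}w^{\beta_1}f_1-x^{-k-n}w^{\beta_2}f_2=O(x^{-j-k}),\qquad w=1-1/x.$$
So (d) says that no nontrivial combination of the functions $w^{\beta_1+s}$ $(0\le s<j)$ and $w^{\beta_2+s}$ $(0\le s<k)$ vanishes to order $j+k$ at $w=1$.
For $j<0$ this fails, since there are $k>j+k$ functions.
For $j\ge0$, by the Vandermonde determinant, it holds exactly when the $j+k$ exponents are distinct.

Put $c_0=\alpha_1^2-\alpha_2^2$ and $c_1=\beta_1^2-\beta_2^2$.
For some constant $r$, the difference of the diagonal entries of $V$ is
$$r+\frac{c_0}x+\frac{c_1}{1-x}=r+\frac{c_0-c_1}x-\frac{c_1}{x^2}-\cdots.$$
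Conditions $(V_0)$ and $(V_1)$ hold automatically.
Both off-diagonal entries of $\sigma_3$ in an eigenbasis of $H_\infty$ are nonzero, so \eqref{at infinity} says that this difference is $O(x^{-j-k})$.
Equivalently, $r=0$, with $c_0=c_1$ if $j+k=2$, and $c_0=c_1=0$ if $j+k\ge3$.

If $j+k\ge3$, then (a) now gives $|\alpha_1-\alpha_2|<1$ and $|\beta_1-\beta_2|<1$.
Hence $k-j\le1$ and $j\ge1$, and (d) is equivalent to $\beta_1\ne\beta_2$.
Then $\alpha_1-\alpha_2=k-j-(\beta_1-\beta_2)$ is nonzero too.
We have obtained exactly the conditions in (IV).
Under them $H_0$ and $H_1$ are not both scalar, so the pair is irreducible.

\subsection{One branch point}
By reflection, let the branch point be $0$.
Take $S_0=\sigma_3$ and put $y=\sqrt x$.
Then $X$ is rational in $y$ and Hermitian for real $y$, so it is bounded at $y=\infty$.
On the other hand, $X^\perp$ is $y^{2\delta_0}/(1-x)$ times a nonzero matrix polynomial in $x$.
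Hence $\delta_0=1/2$ and this polynomial is constant.

The polar part of $X$ at $1$ is $qS_1/(1-x)$.
So $q\ne0$, $\kappa:=\delta_1>0$, and after a diagonal unitary conjugation $S_1=S(\phi)$ with $0<\phi<\pi$.
For some real $r$ we then have
$$X=\Big(\frac px+\frac{q\cos\phi}{1-x}+r\Big)\sigma_3+\frac{qy\sin\phi}{1-x}\,\sigma_1.$$
The part of $X$ which anticommutes with $S_1$ is a nonzero constant matrix times
$$\eta(y)=\frac p{y^2}+\frac{q\cos\phi}{1+y}+r.$$
Thus $(V_1)$ holds if and only if either $\eta\equiv0$, or $\kappa$ is an integer and $\eta$ vanishes to order at least $\kappa$ at $y=1$.
We compute
$$\eta(1)=p+\tfrac12q\cos\phi+r,\quad \eta'(1)=-2p-\tfrac14q\cos\phi,\quad \eta''(1)=6p+\tfrac14q\cos\phi.$$
All three vanish only if $p=r=\cos\phi=0$.
In that case $\eta\equiv0$, $\alpha=-1/4$ and $\phi=\pi/2$.
This gives the matrix $X$ and the three alternatives in (II).

If $\kappa$ is an integer, $M_\infty$ is a multiple of $\sigma_3$.
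Otherwise $M_\infty$ is a multiple of $\sigma_3e^{-\pi i\kappa\sigma_1}$, and $X$ has no $\sigma_3$ term.
In both cases $M_\infty$ anticommutes with $\sigma_1$.
So $\delta_\infty\in\frac12+\bbz$, and in an eigenbasis of $H_\infty$ both off-diagonal entries of $X$ are nonzero multiples of $y/(1-x)$.
Hence \eqref{at infinity} holds exactly when $\delta_\infty=1/2$.
Together with (b), this determines $H_\infty$.

Finally we check that the matrix $T$ in (II) is a frame for this triple.
The matrix $\diag(1,y)^{-1}\wt T$ is even in $y$ and invertible at $0$.
Multiplying $\wt T$ on the left by the row $(-\sin\frac\phi2,\cos\frac\phi2)$, which is the $-1$ eigenvector of $S_1$, gives a multiple of $(1-y)^\kappa(-1,y)$.
The row $(\cos\frac\phi2,\sin\frac\phi2)\wt T$ is holomorphic at $1$, because $\kappa\in\bbz$ or $\phi=\pi/2$.
Since $\det\wt T$ is a nonzero multiple of $y(1-x)^\kappa$, it follows that $P_0$ and $P_1$ are holomorphic and invertible.
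Lastly,
$$\wt T^{-1}\wt T'=\frac\kappa{2(1-x)}\mxx{-1}1{1/x}{-1}+\frac1{2x}\mxx0001.$$
So $T$ solves a system \eqref{system} with unitary monodromy in which the eigenvalues of $A+B$ differ by $1/2$, and Lemma \ref{local} finishes the check.
The pair is irreducible since $[H_0,H_1]\ne0$.

\subsection{Two branch points}
Write $\delta_0=k+\frac12$, $\delta_1=l+\frac12$ and $n=k+l+1$.
By reflection we may assume $k\ge l\ge0$.
Here $M_\infty=e^{2\pi i(\alpha+\beta)}S_0S_1$.

\begin{lem}
In an orthonormal eigenbasis of $H_\infty$, both $S_0$ and $S_1$ have zero diagonal.
\end{lem}
\begin{proof}
If $S_1\ne\pm S_0$, then $S_0S_1$ has two distinct, mutually inverse eigenvalues, and its eigenlines are those of $H_\infty$.
Each $S_j$ conjugates $S_0S_1$ to its inverse, and so interchanges these lines.

If $S_1=\pm S_0$, then $X=fS_0+\sqrt a\,Q$.
Here $f$ is a real rational function and $Q$ is a nonzero polynomial with Hermitian coefficients anticommuting with $S_0$.
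Since $\sqrt a\sim-ix$, we get $X=x^m(cS_0+iZ+o(1))$ at $\infty$, with $m\ge1$, $c$ real, $Z$ Hermitian and $cS_0+iZ\ne0$.
By \eqref{at infinity}, $cS_0+iZ$ is strictly upper triangular.
Its Hermitian part $cS_0$ is therefore nonzero and has zero diagonal.
\end{proof}

Using (b), we may now choose the basis so that
$$H_\infty=\big(\alpha+\beta+\tfrac n2\big)I-\tfrac\tau2\sigma_3,\quad S_0=\sigma_1,\quad S_1=\mxx0\omega{\bar\omega}0,\quad\omega=e^{\pi i(n+\tau)},$$
with $\tau\ge0$.
By \eqref{potential}, the diagonal of $X$ is constant.
Its upper right entry is the function $\xi$ of \eqref{xi}, with $\hat q=(-1)^nq$ and some $r\in\bbc$.
Since $X^\perp$ vanishes at $0$, the diagonal is zero and $r$ is real.

Below, $\re\xi$ and $\im\xi$ are formed for real $\theta$ and then continued analytically.
The first is even and the second is odd, so $(V_0)$ says exactly that $\im\xi=O(\theta^{2k+1})$.
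As a function of $\pi/2-\theta$, the expression $(-1)^n\omega\bar\xi$ is again given by \eqref{xi}, with $p$ and $\hat q$ interchanged.
So $(V_1)$ is the same condition with $p,\hat q$ interchanged and $l$ in place of $k$.

Since $0$ is a branch point, $\im\xi\not\equiv0$, and hence $\tau>0$.
Expanding at $0$,
\begin{align*}
\frac{\im\xi}{2\tau}&=\Big(r+2\hat q+\tfrac23(2\tau^2+1)p\Big)\Big(\theta-\tfrac23\tau^2\theta^3\Big)\\
&\quad+\tfrac4{45}(\tau^2-1)\big((4\tau^2-1)p-15\hat q\big)\theta^3+O(\theta^5).
\end{align*}
If $k=0$ there is no condition.
Suppose $k\ge1$, so that
\begin{equation}\label{r}
r=-2\hat q-\tfrac23(2\tau^2+1)p.
\end{equation}
If $\tau=1$, then $\im\xi=(r+2p+2\hat q)\sin2\theta\equiv0$, which is excluded.
So $\tau\ne1$.

By \eqref{positive} we have $p>0$, so $\re\xi\not\equiv0$.
The Wronskian $\im(\bar\xi\,d\xi/d\theta)$ of the even function $\re\xi$ and the odd function $\im\xi$ is therefore not identically zero.
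It is even, $\pi$-periodic and bounded as $\im\theta\to\pm\infty$.
Hence it is a rational function of $x$ with no poles on $\mathbb P^1\setminus\{0,1\}$.
Its order in $x$ is at least $k-1$ at $0$ and at least $l-1$ at $1$.
Thus $k+l\le2$.

If $k=l=1$, then \eqref{r} also holds with $p$ and $\hat q$ interchanged.
Subtracting gives $(\tau^2-1)(p-\hat q)=0$.
So $p=\hat q=-q$, contradicting \eqref{positive}.
Therefore $l=0$ and $k\le2$.
For $k=2$ we have $\hat q=-q$, and the coefficient of $\theta^3$ gives $15q=(1-4\tau^2)p$.
These are the conditions in (III), and the same expansion shows that they make $V$ admissible.

It remains to check that the matrix $T$ in (III) is a frame.
The function $g_\nu$ is a combination of the $e^{i(\nu+s)\theta}$ with $s=-k,-k+2,\dots,k$.
Its odd part is $O(\theta^{2k+1})$, because $\frac1{\sin\theta}\frac d{d\theta}$ preserves even holomorphic germs.
For $\nu=\tau\pm1$ we have $g_\nu(\pi-\theta)=\omega g_\nu(-\theta)$, and all frequencies lie in $[\tau-n,\tau+n]$.
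These facts give the three conditions for the columns of $T$ to lie in $\cP_0$.

Up to nonzero constants, the coefficients of the highest and lowest frequencies in $g_\nu$ are $\prod_{s=1}^k(\nu-s)$ and $\prod_{s=1}^k(\nu+s)$.
So the coefficient of $e^{2in\theta}$ in $\det\wt T$ is a nonzero multiple of $\prod_{s=0}^{k-1}(\tau^2-s^2)$, which does not vanish.
By Lemma \ref{frames}, $T$ is a frame.
The pair is irreducible since $[H_0,H_\infty]\ne0$.

Finally, $T$ and $V$ can be taken real in (I), (II), (IV) and (V).
In (III), complex conjugation sends $T$ to $\sigma_1T$ and $V$ to $\sigma_1V\sigma_1$, so $W$ and $\fD$ are real.
Reducible pairs are conjugate to sums of scalar Jacobi pairs, which are real as well.
This proves Theorem \ref{classification}. \qed

\section{Higher dimensions}
\subsection{Tridiagonal pairs}
We need the split decomposition of Ito, Tanabe and Terwilliger \cite[Section 4]{ITT}.
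The two members of a tridiagonal pair have the same number of eigenspaces, say $E_0,\dots,E_d$ and $E'_0,\dots,E'_d$ in the given orders.
The whole space is the direct sum of the subspaces
\begin{equation}\label{split}
U_s=(E_0+\dots+E_s)\cap(E'_0+\dots+E'_{d-s}),\qquad 0\le s\le d,
\end{equation}
and $\dim U_s=\dim E_s=\dim E'_{d-s}$.
Complex tridiagonal pairs are classified in \cite{INT}, although we do not use this.

\begin{proof}[Proof of Theorem \ref{tridiagonal}]
The matrix $A_{11}=-2(I+A+B)$ is scalar exactly when $H_\infty$ is.
In that case $K_j=H_j^2$, and \eqref{potential} gives
$$V-\frac{K_0}x=\frac{K_1}{1-x}+C=(K_1+C)+K_1(x+x^2+\cdots).$$
By \eqref{band}, condition $(V_0)$ says two things.
First, $K_1+C$ commutes with $H_0$.
Second, $K_1$ connects only those eigenspaces of $H_0$ whose eigenvalues differ by $0$ or $\pm1$.
Condition $(V_1)$ is symmetric to this.

In particular $K_0+K_1+C$ commutes with the whole quadruple.
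For an irreducible pair it is scalar, and a translation makes it zero.
This gives the stated $V$, and shows that $H_0$ and $H_1$ have no common nontrivial invariant subspace.

Since $M_0M_1$ is scalar, each $M_j$ commutes with both $H_0$ and $H_1$, so it is scalar.
The eigenvalues of $H_j$ are thus congruent modulo $\bbz$.
As they exceed $-1/2$, distinct eigenvalues have distinct squares, and $H_j$ and $K_j$ have the same eigenspaces.
A gap larger than $1$ between consecutive eigenvalues of $H_j$ would produce a common invariant subspace.
So $(K_0,K_1)$ is a tridiagonal pair of the stated kind, with $\alpha,\beta$ the least eigenvalues of $H_0,H_1$.
The scalar $H_\infty$ is determined by its trace.

Conversely, given the data, let $H_0$ act by $\alpha+s$ on $E_s$, let $H_1$ act by $\beta+s$ on $E'_s$, and put $H_\infty=(\alpha+\beta+d)I$.
Then (a) and the first relation in (b) hold, and the trace relation follows from $\dim E_s=\dim E'_{d-s}$.
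By \eqref{split}, $x^{\alpha+s}(1-x)^{\beta+d-s}v\in\cP_0$ for $v\in U_s$.
So the stated $T$ is a frame, by Lemma \ref{frames}.
The stated $V$ is admissible by the first paragraph, and the pair is irreducible.
\end{proof}

\subsection{The form of the weight}
\begin{proof}[Proof of Theorem \ref{gauss}]
By \eqref{potential}, $V$ is meromorphic in $\theta\in\bbc$.
Since $V=T\Phi T^{-1}$, we have
$$V(-\theta)=M_0V(\theta)M_0^{-1},\qquad V(\pi-\theta)=M_1V(\theta)M_1^{-1}.$$
Let $\cA$ be the unital algebra generated by the values of $V$.
It is closed under adjoints, it is normalized by $M_j$, and it is centralized by $M_j^2$.
It contains the Laurent coefficient $H_j^2$, and therefore also $M_j+M_j^{-1}=2\cos2\pi H_j$.
Every conjugate $M$ of $M_0$ or $M_1$ in the monodromy group inherits these properties: $M$ normalizes $\cA$, $M^2$ centralizes $\cA$, and $M+M^{-1}\in\cA$.

Suppose first that $\cA$ is irreducible.
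Then $M_0^2$ and $M_1^2$ are scalar.
If $\alpha$ and $\beta$ are the least eigenvalues of $H_0$ and $H_1$, the eigenvalues of $2(H_0-\alpha I)$ and $2(H_1-\beta I)$ are nonnegative integers.
From $W(x)=P_0(\bar x)^*x^{2H_0}P_0(x)$ and its analogue at $1$, we see that $x^{-2\alpha}(1-x)^{-2\beta}W$ is entire.
It has power growth, so it is a polynomial.

In general, put $\Psi=a^{1/4}T$.
The map $\theta\mapsto\sin^2\theta$ is a covering $\bbc\setminus\frac\pi2\bbz\to\bbc\setminus\{0,1\}$.
Its deck group $D$ is the infinite dihedral group generated by the reflections $\theta\mapsto2\theta_0-\theta$ with $\theta_0\in\frac\pi2\bbz$.
Continuation along a path from $\theta$ to $\gamma\theta$, for $\gamma\in D$, multiplies $\Psi$ on the left by a unitary matrix which conjugates $V(\theta)$ to $V(\gamma\theta)$.
For a half-turn about $\theta_0$, this matrix is $iM$ with $M$ as above.
In this way $D$ acts on $\cA$ and permutes its minimal central projections.
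These projections sum to $I$, so it suffices to treat $e\Psi$ for one of them, $e$.
Its stabilizer $D_e$ has index at most $N$.

Suppose the reflection at $\theta_0$ is not in $D_e$.
Then $MeM^{-1}$ is orthogonal to $e$, so $eMe=eM^{-1}e=0$.
Since $e$ commutes with $M+M^{-1}$, we get $e(M+M^{-1})=0$, that is, $e(iM)^2=e$.
Thus every branch of $e\Psi$ is single-valued near $\theta_0$.
It is $O(|\theta-\theta_0|^{-1/2})$ by (a), so it is holomorphic there.

If $D_e$ contains no reflections, then $e\Psi$ is entire.
A nonzero translation in $D_e$ multiplies it by a unitary matrix, and it grows at most exponentially in vertical strips.
So it is a finite combination of exponentials $e^{i\lambda\theta}$, which are Gauss functions of $\sin^2\theta$.

Otherwise $D_e$ is generated by the reflections at two points $\theta_0$ and $\theta_0+n\pi/2$, where $n=[D:D_e]\le N$.
Then $e\Psi$ is a multivalued function of $u=\sin^2((\theta-\theta_0)/n)$ on $\bbc\setminus\{0,1\}$, with power growth.
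Its monodromy is generated by the restrictions of two matrices $iM$, $iM'$ to the range of $e$.
Write this range as $\bbc^k\otimes\bbc^m$, with $e\cA=M_k(\bbc)\otimes I$.
Conjugation by $M$ is an automorphism of $e\cA$ of order at most two.
So $M=S\otimes L$ on this range, with $S,L$ unitary and $S^2=I$.
Since $M+M^{-1}=S\otimes(L+L^{-1})$ lies in $e\cA$, the matrix $L+L^{-1}$ is scalar.
Likewise $M'=S'\otimes L'$.

Each of $S,S',L,L'$ therefore has at most two eigenvalues.
Two orthogonal projections are simultaneously block diagonal with blocks of size at most two.
Hence the monodromy of $e\Psi$ is a direct sum of tensor products of two irreducible representations, each of dimension at most two.

By Riemann's theorem (see \cite{AB}), every irreducible representation of $\pi_1(\bbc\setminus\{0,1\})$ of dimension at most two is the monodromy of a column of linearly independent Gauss functions.
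For one summand, let $Y$ and $\wt Y$ be the Wronskian matrices of these two columns, and let $\psi$ be the corresponding component of a column of $e\Psi$.
Then $(Y\otimes\wt Y)^{-1}\psi$ is single-valued with power growth, so it is rational in $u$.
The derivative of a Gauss function is a sum of Gauss functions, so $\psi$ has the required form.
\end{proof}

\end{document}
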